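\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amssymb,amscd,mathrsfs}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\nang}{\mathscr{N}}
\newcommand{\lot}{\otimes^{\mathbf{L}}}
\newcommand{\mat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\newcommand{\ax}[1]{\textup{(O$_{#1}$)}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\cone}{cone}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Weak and strong octahedral axioms for $n$-angulated categories}
\author{Claude}
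\date{Autonomous unpublished manuscript}
\subjclass[2020]{18G80}
\keywords{Triangulated categories, $n$-angulated categories, octahedral axiom}

\begin{document}

\begin{abstract}
  We show that the mapping cone axiom for an $n$-angulated category is
  equivalent to the commutativity relations of the higher octahedral
  axiom alone: no sequence has to be declared an $n$-angle. We then
  show, for every $n\geq 3$ and over every field, that these relations
  do not follow from the other axioms, and that the octahedral axiom
  with both homotopy cartesian conditions is strictly stronger than
  the mapping cone axiom. For $n=3$, this shows that the strengthened
  octahedral axiom of Beilinson, Bernstein and Deligne does not follow
  from Verdier's axioms.
\end{abstract}

\maketitle

\section{Introduction}
Verdier's octahedral axiom \cite{Verdier} compares the cones of two
morphisms with the cone of their composite. Neeman \cite{Neeman}
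showed that it can be traded for an axiom on mapping cones, and in
this form, as axiom (N4), it entered the definition of $n$-angulated
categories by Geiss, Keller and Oppermann \cite{GKO}. Bergh and Thaule
\cite{BT} formulated a higher octahedral axiom (N4*) and proved that
it is equivalent to (N4), given the axioms (N1)--(N3). Other
equivalent forms appear in \cite{ABT,CY,LZ}. Recently, He and Le
\cite{HL} (for $n=3$) and D\'iaz Cabrera and Muro \cite{DM}
characterized (N4) by the vanishing of obstruction classes. It is also
known by now that (N4) is not always redundant. This was shown for
$n=3$ by Chen, Liu, Lu and Zhang (see \cite{CILLSZ}, and \cite{HL} for
examples over all fields), for $n=9$ by He, He and Zhou \cite{HHZ},
and for all multiples of three in \cite{DM}. In the other direction,
Beilinson, Bernstein and Deligne \cite[Remarque 1.1.13]{BBD}
considered strengthening Verdier's axiom by asking that both
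Mayer--Vietoris triangles of the octahedron be distinguished. Whether
this can always be arranged is recorded as an open problem in
\cite[Section 2]{CO}.

In this paper we determine how far the equivalence of Bergh and Thaule
extends in both directions. Given $n$-angles $A$, $B$ and $C$ on
morphisms $f$, $gf$ and $g$, an octahedron consists of morphisms
$\varphi\colon A\to B$ and $\theta\colon B\to C$ together with a
null-homotopy of $\theta\varphi$. It gives three new sequences: the
cone of $\varphi$, the cone of $\theta$, and a total complex, which is
essentially the sequence in (N4*). Asking that some of these be
$n$-angles gives eight axioms. First, we prove that the weakest one,
which asks for no $n$-angle at all, already implies (N4). For $n=3$,
this says that the octahedral axiom holds as soon as the two morphisms
between the cones can be chosen with zero composite. Second, we prove
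that the two axioms which involve both cones are strictly stronger
than (N4), for every $n\geq3$. The remaining six are equivalent to
(N4). In particular, the problem from \cite{BBD} has a negative
answer. Third, we prove that (N4) is independent of (N1)--(N3) for
every $n\geq3$.

The examples exist over any field. Like the earlier ones, they twist a
parameter of Heller \cite{Heller,GKO} by a unit $1+\eta$ with
$\eta^2=0$, an idea from \cite{CILLSZ}. To reach all $n$, we adapt a
stabilization construction of Chen and Wang \cite{CW}, which lets us
take the unit from the derived category of an arbitrary dg algebra.
The price is that our categories, unlike the earlier ones, are not
Hom-finite.

Section \ref{sec:axioms} recalls the axioms and some facts on periodic
complexes. Section \ref{sec:octahedra} introduces octahedra and proves
the equivalences. Section \ref{sec:twist} constructs
pre-$n$-angulations from derived categories, and Section
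\ref{sec:example} applies this to a quiver of type $A_3$.

\section{The Axioms and Periodic Complexes}
\label{sec:axioms}
Let $n\geq3$, and let $\C$ be an additive category with an
automorphism $\Sigma$. An \emph{$n$-$\Sigma$-sequence} $A$ is a diagram
\[
  A_1\xrightarrow{\alpha_1}A_2\xrightarrow{\alpha_2}\cdots
  \xrightarrow{\alpha_{n-1}}A_n\xrightarrow{\alpha_n}\Sigma A_1 .
\]
We extend it to all degrees by $A_{i+n}=\Sigma A_i$ and
$\alpha_{i+n}=\Sigma\alpha_i$. If $\alpha_{i+1}\alpha_i=0$ for all
$i$, we call $A$ a \emph{periodic complex}. It is \emph{exact} if
$\Hom_\C(Q,A)$ is exact for all $Q\in\C$. Morphisms and homotopies of
periodic complexes are periodic unless stated otherwise. The shift
$A[1]$ has terms $A_{i+1}$ and differentials $-\alpha_{i+1}$. The
\emph{cone} of a morphism $\varphi\colon A\to B$ has terms and
differentials
\[
  \cone(\varphi)_i=A_{i+1}\oplus B_i,\qquad
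  \mat{-\alpha_{i+1}&0\\ \varphi_{i+1}&\beta_i}.
\]
With these, the homotopy category of periodic complexes is
triangulated, as for ordinary complexes.

Following \cite{GKO}, a collection $\nang$ of $n$-$\Sigma$-sequences,
called \emph{$n$-angles}, is a \emph{pre-$n$-angulation} if it
satisfies the first three of the following axioms, and an
\emph{$n$-angulation} if it satisfies all four.
\begin{itemize}
\item[\textbf{(N1)}] $\nang$ is closed under isomorphisms, direct sums
  and direct summands, and contains the trivial sequences
  $Q\xrightarrow{1}Q\to0\to\cdots\to0\to\Sigma Q$. Every morphism of
  $\C$ is the first morphism of an $n$-angle.
\item[\textbf{(N2)}] A sequence $(\alpha_1,\dots,\alpha_n)$ is an
  $n$-angle precisely when
  $(\alpha_2,\dots,\alpha_n,(-1)^n\Sigma\alpha_1)$ is one.
\item[\textbf{(N3)}] If $A$ and $B$ are $n$-angles and
  $\varphi_2\alpha_1=\beta_1\varphi_1$, then $(\varphi_1,\varphi_2)$
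  extends to a morphism $\varphi\colon A\to B$.
\item[\textbf{(N4)}] The extension in (N3) can be chosen so that
  $\cone(\varphi)$ is an $n$-angle.
\end{itemize}
In a pre-$n$-angulation, all $n$-angles are exact periodic complexes
\cite[Lemma 3.1]{BT}. The rotation in (N2) is isomorphic to $A[1]$, so
$\nang$ is closed under shifts in both directions.

We shall use the standard \emph{cancellation} of isomorphisms. Suppose
that a differential of a periodic complex has the form
$\mat{e&b\\ c&d}\colon U\oplus V\to U'\oplus V'$ with $e$ invertible.
Deleting $U$ and $U'$ in each period, and replacing this differential
by $d-ce^{-1}b$, gives a homotopy equivalent periodic complex.

\begin{lemma}
  \label{lem:homotopy}
  Let $\nang$ be a pre-$n$-angulation.
  \begin{enumerate}
  \item An exact periodic complex with a zero differential is
    contractible.
  \item A periodic complex which is homotopy equivalent to an
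    $n$-angle is an $n$-angle.
  \item Between two $n$-angles with the same first morphism there is a
    homotopy equivalence which is the identity in degrees $1$ and $2$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) After a shift, $\alpha_n=0$. Put $s_{n+1}=0$. For $i=n,\dots,2$,
  the morphism $1-s_{i+1}\alpha_i$ is annihilated by $\alpha_i$, so it
  equals $\alpha_{i-1}s_i$ for some $s_i\colon A_i\to A_{i-1}$. Then
  $\alpha_1(1-s_2\alpha_1)=0$, and $\alpha_1$ is a monomorphism. Hence
  the $s_i$ define a contraction.

  (2) Let $\chi\colon A\to B$ be a homotopy equivalence with
  $B\in\nang$. The degreewise split sequence
  \[
    0\to A\to B\oplus\cone(1_A)\to\cone(\chi)\to0
  \]
  splits, because $\cone(\chi)$ is contractible. Moreover,
  $\cone(1_A)$ is isomorphic to a direct sum of $n$ shifted trivial
  sequences. Thus $A\in\nang$ by (N1) and (N2).

  (3) By (N3), there is a morphism $\chi$ with $\chi_1=1$ and
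  $\chi_2=1$. Cancelling these two components in $\cone(\chi)$ leaves
  an exact complex which is zero in degree $1$. It is contractible by
  (1), so $\chi$ is a homotopy equivalence.
\end{proof}

\section{Octahedra and Axiom (N4)}
\label{sec:octahedra}
In this section, $\nang$ is a pre-$n$-angulation of $\C$. Let
$A_1\xrightarrow{f}A_2\xrightarrow{g}B_2$ be composable morphisms. A
\emph{frame} for $(f,g)$ consists of three $n$-angles $A$, $B$ and $C$
with $\alpha_1=f$, $\beta_1=gf$ and $\gamma_1=g$. An \emph{octahedron}
on this frame consists of morphisms $\varphi$ and $\theta$ of the form
\[
\begin{CD}
  A_1 @>{f}>> A_2 @>{\alpha_2}>> A_3 @>>> \cdots @>>> A_n
  @>{\alpha_n}>> \Sigma A_1\\
  @| @VV{g}V @VV{\varphi_3}V @. @VV{\varphi_n}V @|\\
  A_1 @>{gf}>> B_2 @>{\beta_2}>> B_3 @>>> \cdots @>>> B_n
  @>{\beta_n}>> \Sigma A_1\\
  @VV{f}V @| @VV{\theta_3}V @. @VV{\theta_n}V @VV{\Sigma f}V\\
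  A_2 @>{g}>> B_2 @>{\gamma_2}>> C_3 @>>> \cdots @>>> C_n
  @>{\gamma_n}>> \Sigma A_2
\end{CD}
\]
and a periodic family of morphisms $\psi_i\colon A_i\to C_{i-1}$ such
that $\psi_1=0$, $\psi_2=1$, $\psi_3=0$ and
\begin{equation}
  \label{eq:null}
  \theta_i\varphi_i=\gamma_{i-1}\psi_i+\psi_{i+1}\alpha_i
  \qquad\text{for all } i.
\end{equation}
The \emph{total complex} $T$ of the octahedron has terms and
differentials
\begin{equation}
  \label{eq:total}
  T_i=A_{i+2}\oplus B_{i+1}\oplus C_i,\qquad
  d_i=\begin{bmatrix}
    \alpha_{i+2}&0&0\\
    -\varphi_{i+2}&-\beta_{i+1}&0\\
    \psi_{i+2}&\theta_{i+1}&\gamma_i
  \end{bmatrix}.
\end{equation}
It is the cone of the morphism $\cone(\varphi)\to C$ with components
$\mat{\psi_{i+1}&\theta_i}$, and so it is exact. Cancelling the
identities $\varphi_1$, $\theta_2$ and $\psi_2$, in this order, shows
that $T$ is homotopy equivalent to
\begin{equation}
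  \label{eq:reduced}
  A_3\to A_4\oplus B_3\to A_5\oplus B_4\oplus C_3\to\cdots\to
  B_n\oplus C_{n-1}\to C_n
  \xrightarrow{-\Sigma\alpha_2\circ\gamma_n}\Sigma A_3 .
\end{equation}
Here only the objects with index between $3$ and $n$ are kept. Since
$\psi_1$ and $\psi_3$ vanish, the unlabelled morphisms are submatrices
of those in \eqref{eq:total}.

For each subset $S$ of the three symbols $\varphi,\theta,T$ we now
have an axiom.
\begin{itemize}
\item[\textbf{(O$_S$)}] Every frame carries an octahedron for which
  those of the complexes $\cone(\varphi)$, $\cone(\theta)$ and $T$
  that are named in $S$ are $n$-angles.
\end{itemize}
After a change of sign on $A_3$ and on $A_4,A_6,A_8,\dots$, the
sequence \eqref{eq:reduced} is the one which (N4*) in \cite{BT}
requires to be an $n$-angle. The further relation in (N4*) is the last
square of $\theta$. Thus \ax{T} implies (N4*); it is the form of the
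octahedral axiom used in \cite{ABT}. The conditions on the two cones
are homotopy cartesian conditions, as in \cite[Section 4]{BT}.

The first result is essentially known: its proof is that of
\cite[Theorem 4.2]{BT} and its dual, see also \cite{LZ}.

\begin{theorem}
  \label{thm:strong}
  If $\nang$ satisfies \emph{(N4)}, then it satisfies
  \ax{\varphi,T} and \ax{\theta,T}.
\end{theorem}

\begin{proof}
  Fix a frame, and choose $\varphi$ with $\cone(\varphi)\in\nang$. A
  morphism $\chi\colon\cone(\varphi)\to C$, written as
  $\chi_i=\mat{\psi_{i+1}&\theta_i}$, amounts to a morphism
  $\theta\colon B\to C$ and a family $\psi$ satisfying
  \eqref{eq:null}. The morphisms $\chi_1=\mat{1&f}$ and
  $\chi_2=\mat{0&1}$ form a commutative square. By (N4), they extend
  to a morphism $\chi$ with $T=\cone(\chi)\in\nang$. It remains to
  arrange that $\psi_1=0$. In degree $1$, equation \eqref{eq:null}
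  gives $\gamma_0\psi_1=0$. Take the homotopy whose only nonzero
  component in a period is
  $\mat{0&\psi_1}\colon A_2\oplus B_1\to C_0$, and subtract its
  boundary from $\chi$. This replaces $\psi_1$ by $0$, and preserves
  $\chi_1$, $\chi_2$ and the isomorphism class of the cone. Hence
  \ax{\varphi,T} holds.

  Next, choose $\theta$ with $\cone(\theta)\in\nang$. By (N4), there
  is a morphism $\chi\colon A\to\cone(\theta)[-1]$ with
  $\chi_1=\mat{1\\0}$ and $\chi_2=\mat{g\\-1}$ whose cone is an
  $n$-angle. Writing $\chi_i=\mat{\varphi_i\\-\psi_i}$, we obtain
  \eqref{eq:null} and $\cone(\chi)=T[-1]$. Now $\psi_3\alpha_2=0$.
  Subtracting the boundary of the homotopy
  $\mat{\psi_3\\0}\colon A_3\to B_2\oplus C_1$ replaces $\psi_3$ by
  $0$, and preserves $\chi_1$ and $\chi_2$. Hence \ax{\theta,T} holds.
\end{proof}

For the converse, no assumption on the three complexes is needed. As
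in the criterion of \cite{HL} for $n=3$, we compare a cone with an
$n$-angle on its first morphism. The point is that the total complex
measuring the difference has a zero differential.

\begin{theorem}
  \label{thm:weak}
  If every composable pair in $\C$ has some frame which carries an
  octahedron, then $\nang$ satisfies \emph{(N4)}.
\end{theorem}

\begin{proof}
  Let $X$ and $Y$ be $n$-angles with differentials $x_i$ and $y_i$,
  and let $a_1\colon X_1\to Y_1$ and $a_2\colon X_2\to Y_2$ satisfy
  $a_2x_1=y_1a_1$. Consider the pair
  \[
    X_1\oplus Y_1\xrightarrow{f=\mat{x_1&0\\0&1}}X_2\oplus Y_1
    \xrightarrow{g=\mat{-x_2&0\\a_2&y_1}}X_3\oplus Y_2,
    \qquad gf=\mat{0&0\\y_1a_1&y_1}.
  \]
  Let $A'$ be the direct sum of $X$ and the trivial sequence on $Y_1$.
  This is an $n$-angle with first morphisms $f$ and $\mat{x_2&0}$, and
  the inclusion $X\to A'$ is a homotopy equivalence. Next, add to $Y$
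  the shifted trivial sequences on $X_1$, in degrees $0$ and $1$, and
  on $X_3$, in degrees $2$ and $3$. Changing coordinates in degree $1$
  by $\mat{1&0\\a_1&1}$ gives an $n$-angle $B'$ with first morphism
  $gf$. The projection $B'\to Y$ is a homotopy equivalence with first
  components $\mat{a_1&1}$ and $\mat{0&1}$.

  Choose a frame $A,B,C$ for $(f,g)$ with an octahedron
  $(\varphi,\theta,\psi)$. Lemma \ref{lem:homotopy}(3) gives homotopy
  equivalences $j\colon A'\to A$ and $B\to B'$ which are the identity
  in degrees $1$ and $2$. The composite
  \[
    a\colon X\to A'\to A\xrightarrow{\varphi}B\to B'\to Y
  \]
  has first components $\mat{a_1&1}\mat{1\\0}=a_1$ and
  $\mat{0&1}g\mat{1\\0}=a_2$, and its cone is homotopy equivalent to
  $\cone(\varphi)$. Now
  \[
    \alpha_2=j_3\mat{x_2&0}=-j_3\mat{1&0}g
  \]
  factors through $g=\gamma_1$, so $\alpha_2\gamma_0=0$. Thus the last
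  differential of the exact complex \eqref{eq:reduced} vanishes, and
  $T$ is contractible by Lemma \ref{lem:homotopy}(1). Therefore
  $\cone(\varphi)\to C$ is a homotopy equivalence, and $\cone(a)$ is
  an $n$-angle by Lemma \ref{lem:homotopy}(2).
\end{proof}

Together with \cite[Theorem 4.4]{BT}, the two theorems give the
following.

\begin{theorem}
  \label{thm:equivalence}
  For a pre-$n$-angulation, the axioms \emph{(N4)}, \emph{(N4*)},
  \ax{\emptyset}, \ax{\varphi}, \ax{\theta}, \ax{T}, \ax{\varphi,T}
  and \ax{\theta,T} are equivalent.
\end{theorem}

When $n=3$, the family $\psi$ is prescribed, and \eqref{eq:null}
reduces to $\theta_3\varphi_3=0$. In this case (N4) is equivalent to
Verdier's axiom \cite{Neeman,BT}, so we obtain the following test.

\begin{corollary}
  \label{cor:three}
  A pretriangulated category is triangulated if and only if, for every
  composable pair $(f,g)$, there are distinguished triangles on $f$,
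  $gf$ and $g$, and morphisms $(1,g,\varphi_3)$ and $(f,1,\theta_3)$
  between them, such that $\theta_3\varphi_3=0$.
\end{corollary}

Still for $n=3$, cancelling $\varphi_1$ and $\theta_2$ turns the two
cones into the Mayer--Vietoris triangles
\begin{equation}
  \label{eq:MV}
  \begin{gathered}
    A_2\xrightarrow{\mat{-\alpha_2\\g}}A_3\oplus B_2
    \xrightarrow{\mat{\varphi_3&\beta_2}}B_3
    \xrightarrow{\Sigma f\circ\beta_3}\Sigma A_2,\\
    A_2\xrightarrow{\beta_2g}B_3
    \xrightarrow{\mat{-\beta_3\\\theta_3}}\Sigma A_1\oplus C_3
    \xrightarrow{\mat{\Sigma f&\gamma_3}}\Sigma A_2 .
  \end{gathered}
\end{equation}
Hence \ax{\varphi,\theta,T} is the axiom considered in
\cite[Remarque 1.1.13]{BBD}.

\section{Pre-$n$-Angulations from Derived Categories}
\label{sec:twist}
Let $k$ be a field and $R$ a dg $k$-algebra. For $r=1,2,3$, let
$\D_r(R)$ be the derived category of diagrams $X^1\to\cdots\to X^r$ of
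right dg $R$-modules, and put $\D(R)=\D_1(R)$. For $0\leq i<j\leq r$
there is a functor $\D_r(R)\to\D(R)$ sending $X$ to the cone $X^{ij}$
of $X^i\to X^j$, where $X^0=0$.

Let $M$ be a dg bimodule, and let $\vartheta$ be a natural
transformation $1\to-\lot_RM$ on $\D(R)$ commuting with the shift. We
say that $\vartheta$ \emph{lifts to $X\in\D_r(R)$ on} a set $I$ of
pairs $ij$ if there is a morphism $\xi\colon X\to X\lot_RM$ in
$\D_r(R)$ with $\xi^{ij}=\vartheta_{X^{ij}}$ for all $ij\in I$. If no
set is mentioned, all pairs are meant. For $r=3$ we need the sets
\[
  I_3=\{01,12,23\},\qquad I_5=\{01,12,23,02,13\}.
\]
A \emph{central unit} of $\D(R)$ is an invertible $\vartheta$ for
$M=R$. We shall attach a pre-$n$-angulation to every central unit, and
relate its octahedra to lifts.

For an abelian category $\E$, let $\E_r$ be the exact category of
chains $X^1\subseteq\cdots\subseteq X^r$ in $\E$, with componentwise
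exact sequences. Here we put $X^{ij}=X^j/X^i$; these are exact functors
$\E_r\to\E$. The following lemma is a dg version of the construction
in \cite{CW}.

\begin{lemma}
  \label{lem:frobenius}
  There is a $k$-linear abelian category $\E$ with an automorphism
  $\Sigma$ such that the following hold for $r=1,2,3$.
  \begin{enumerate}
  \item The category $\E_r$ is Frobenius, and its projective-injective
    objects are the chains of projective objects. Its stable category
    is triangle equivalent to $\D_r(R)$.
  \item There are classes $\omega_M\in\Ext^n_{\E_r}(\Sigma M,M)$,
    natural in $M\in\E_r$, which correspond to stable isomorphisms
    $\Sigma M\to M[n]$.
  \item These equivalences and classes are compatible with the
    functors $X\mapsto X^{ij}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  A quasi-isomorphism of dg algebras induces compatible equivalences
  of the categories $\D_r$, so we may assume that $R$ is semi-free.
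  Thus $R$ is the tensor algebra on a graded space
  $V=\bigcup_pV_p$, where $0=V_0\subseteq V_1\subseteq\cdots$ and
  $dV_{p+1}$ lies in the subalgebra generated by $V_p$. Let $\A$ be
  the abelian category of all dg $R$-modules. Let $\G_r\subseteq\A_r$
  consist of the chains all of whose subquotients are direct summands
  of semi-free modules. These are the cofibrant dg modules over a
  triangular matrix algebra. Hence $\G_r$ is a Frobenius category with
  stable category $\D_r(R)$, and its projective-injective objects are
  the chains with contractible terms; see \cite{Keller}.

  Let $J$ be the contractible complex $k\to k$ in degrees $0$ and $1$,
  with its projection onto $k$. For $X\in\A$, put
  $\Pi X=X\otimes_kJ\otimes_kR$, and let $\Psi X$ be the kernel of the
  multiplication $\Pi X\to X$. Both $\Pi$ and $\Psi$ are exact
  functors. The tensor product of a complex of vector spaces with $R$
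  is semi-free, so $\Pi X$ is semi-free and contractible. The module
  $\Psi X$ is semi-free as well. Indeed, it is an extension of
  $\Ker(X\otimes_kR\to X)$ by $X[-1]\otimes_kR$. This kernel is
  $X\otimes_kV\otimes_kR$ as a graded module, and it is filtered by dg
  submodules with quotients $X\otimes_k(V_{p+1}/V_p)\otimes_kR$.

  Put $F=\Psi^n$. Then $F(\A_r)\subseteq\G_r$, and there is a natural
  exact sequence
  \begin{equation}
    \label{eq:standard}
    0\to FX\to\Pi\Psi^{n-1}X\to\cdots\to\Pi\Psi X\to\Pi X\to X\to0 .
  \end{equation}
  For $X\in\G_r$, this is an $n$-extension in $\G_r$ with
  projective-injective middle terms. Therefore $F$ preserves the
  projective-injective objects of $\G_r$, and induces an
  autoequivalence of its stable category.

  Now let $\E$ have objects $(X,i)$ with $X\in\A$ and
  $i\in\mathbb Z$, and morphisms
  \[
    \Hom_\E\bigl((X,i),(Y,j)\bigr)
    =\varinjlim_m\Hom_\A(F^{m+i}X,F^{m+j}Y).
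  \]
  Put $\Sigma(X,i)=(X,i-1)$. The category $\E$ is the colimit of
  $\A\xrightarrow{F}\A\xrightarrow{F}\cdots$, so it is abelian. Every
  finite diagram and every short exact sequence in $\E_r$ comes from
  some stage $\A_r$ of the colimit, and hence from $\G_r$ at the next
  stage. Thus $\E_r$ is the colimit of
  $\G_r\xrightarrow{F}\G_r\xrightarrow{F}\cdots$ as an exact category.
  It follows that $\E_r$ is Frobenius, that its projective-injective
  objects are those coming from the projective-injective objects of
  $\G_r$, and that each functor $X\mapsto(X,i)$ induces an equivalence
  of stable categories. We use $i=0$ to obtain (1).

  For $X\in\G_r$ and $M=(X,1)\cong(FX,0)$, we have $\Sigma M=(X,0)$.
  Let $\omega_M$ be the class of \eqref{eq:standard}. It is natural in
  $X$. Since $X\mapsto(X,1)$ is a stable equivalence, $\omega$ extends
  uniquely to a natural class on all of $\E_r$. This gives (2), and
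  (3) holds because $\Pi$ and $\Psi$ are exact and act componentwise.
\end{proof}

We identify $\D_r(R)$ with the stable category of $\E_r$. Call a
periodic complex $A$ over $\E_r$ \emph{acyclic} if its terms are
projective and it is exact in each component. With
$Z(A)=\Ker\alpha_1$, it determines an $n$-extension
\[
  0\to Z(A)\to A_1\to\cdots\to A_n\to\Sigma Z(A)\to0 .
\]
The class of this extension equals $\kappa(A)\,\omega_{Z(A)}$ for a
unique stable automorphism $\kappa(A)$ of $Z(A)$. By Lemma
\ref{lem:frobenius}(3),
\begin{equation}
  \label{eq:kappa}
  \kappa(A)^{ij}=\kappa(A^{ij}).
\end{equation}
The next two lemmas follow the parametrization in \cite{Heller,GKO}.

\begin{lemma}
  \label{lem:heller}
  The following hold in $\E_r$.
  \begin{enumerate}
  \item Let $v$ be a stable automorphism of $M$. Every partial
    injective resolution $0\to M\to A_1\to\cdots\to A_{n-1}$ extends
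    to an acyclic periodic complex $A$ with $\kappa(A)=v$.
  \item Let $A$ and $B$ be acyclic periodic complexes, and suppose
    that $\varphi_2\alpha_1=\beta_1\varphi_1$. Let
    $m\colon Z(A)\to Z(B)$ be the induced morphism. Then
    $(\varphi_1,\varphi_2)$ extends to a morphism $A\to B$ if and only
    if $m\kappa(A)=\kappa(B)m$ in the stable category.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) Let $L$ be the cokernel of $A_{n-2}\to A_{n-1}$. Under the
  isomorphism $\Ext^n(\Sigma M,M)\cong\Ext^1(\Sigma M,L)$, the class
  $v\omega_M$ corresponds to an extension
  $0\to L\to A_n\to\Sigma M\to0$. Its connecting morphism is a stable
  isomorphism, so $A_n$ is projective. Let $\alpha_n$ be the composite
  $A_n\to\Sigma M\to\Sigma A_1$.

  (2) As $\omega$ is natural, the stated condition says that the
  pushout along $m$ of the $n$-extension of $A$ has the same class as
  the pullback along $\Sigma m$ of that of $B$. This is clearly
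  necessary. Conversely, by injectivity we can extend
  $(\varphi_1,\varphi_2)$ up to degree $n-1$. This induces a morphism
  $\ell\colon L_A\to L_B$ of the cokernels considered in (1). By
  dimension shifting, the condition says that the pushout of
  $L_A\to A_n\to\Sigma Z(A)$ along $\ell$ is equivalent to the
  pullback of $L_B\to B_n\to\Sigma Z(B)$ along $\Sigma m$. This gives
  the required $\varphi_n$.
\end{proof}

Let $\C$ be the category of projective objects of $\E$. It is
$k$-linear and idempotent complete, and $\Sigma$ restricts to it. For
a central unit $u$ of $\D(R)$, let $\nang_u$ consist of the acyclic
periodic complexes $A$ over $\E$ with $\kappa(A)=u_{Z(A)}$.

\begin{lemma}
  \label{lem:pre}
  The collection $\nang_u$ is a pre-$n$-angulation of $\C$.
\end{lemma}

\begin{proof}
  Since $u$ is natural and $\kappa$ is additive, $\nang_u$ is closed
  under isomorphisms, direct sums and direct summands. It contains the
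  trivial sequences, for which $Z(A)=0$. The rest of (N1) is Lemma
  \ref{lem:heller}(1), and (N3) follows from Lemma
  \ref{lem:heller}(2).

  For (N2), let $A$ be acyclic, and view $A\subseteq\cone(1_A)$ as an
  acyclic periodic complex over $\E_2$, with quotient $A[1]$. The
  middle term of $0\to Z(A)\to Z(\cone(1_A))\to Z(A[1])\to0$ is
  projective, so the connecting morphism
  $\partial\colon Z(A[1])\to Z(A)[1]$ is a stable isomorphism. By
  \eqref{eq:kappa}, we have
  $\partial\,\kappa(A[1])=\kappa(A)[1]\,\partial$. The unit $u$
  satisfies the same relation, as it is natural and commutes with the
  shift. Hence $A\in\nang_u$ if and only if $A[1]\in\nang_u$.
\end{proof}

We now relate lifts of $u$ to the axioms. Part (1) below is a version
of one half of the criteria in \cite[Theorem B]{HL} and \cite{DM}.

\begin{theorem}
  \label{thm:lifts}
  Let $u$ be a central unit of $\D(R)$.
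  \begin{enumerate}
  \item If $u$ lifts to every object of $\D_2(R)$, then $\nang_u$
    satisfies \emph{(N4)}.
  \item For every $X\in\D_3(R)$ there is a composable pair $(f,g)$ in
    $\C$ with the following property. If some frame for $(f,g)$ in
    $\nang_u$ carries an octahedron, then $u$ lifts to $X$ on $I_3$.
    If moreover $\cone(\varphi)$ and $\cone(\theta)$ lie in $\nang_u$,
    then $u$ lifts to $X$ on $I_5$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (1) Let $A,B\in\nang_u$ and $a_2\alpha_1=\beta_1a_1$, and let
  $m\colon Z(A)\to Z(B)$ be the induced morphism. Together with the
  inclusion into $A_1$, it defines an object
  $X=(Z(A)\subseteq Z(B)\oplus A_1)$ of $\E_2$. A lift $\xi$ of $u$ to
  $X$ is invertible, since its components are. By Lemma
  \ref{lem:heller}(1), there is an acyclic periodic complex $K$ over
  $\E_2$ with $Z(K)=X$ and $\kappa(K)=\xi$. By \eqref{eq:kappa}, the
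  terms of the degreewise split sequence
  \[
    0\to K^{01}\xrightarrow{j}K^{02}\to K^{12}\to0
  \]
  are $n$-angles. Hence $\cone(j)$ is an $n$-angle, by Lemma
  \ref{lem:homotopy}(2).

  Lemma \ref{lem:heller}(2) gives morphisms $p\colon A\to K^{01}$ and
  $q\colon K^{02}\to B$ which induce the identity of $Z(A)$ and the
  projection onto $Z(B)$. These are stable isomorphisms, so the cones
  of $p$ and $q$ are split exact. The splittings can be chosen in one
  period and extended by $\Sigma$, so $p$ and $q$ are periodic
  homotopy equivalences. Thus $\varphi=qjp$ induces $m$, and its cone
  is an $n$-angle.

  Finally, $\varphi_1-a_1$ vanishes on $Z(A)$, so it equals
  $s_2\alpha_1$ for some $s_2\colon A_2\to B_1$. Then
  $\varphi_2-a_2-\beta_1s_2$ vanishes on $\Image\alpha_1$, so it
  equals $s_3\alpha_2$ for some $s_3\colon A_3\to B_2$. Let $s$ be the
  periodic homotopy with these two components and no others.
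  Subtracting its boundary from $\varphi$ gives the extension of
  $(a_1,a_2)$ required by (N4).

  (2) Represent $X$ by a chain in $\E_3$. Choose an epimorphism
  $\pi\colon Q\to X^3$ and a monomorphism $t\colon X^3\to Q'$ with
  $Q,Q'\in\C$. Put $A_2=Q'\oplus Q$, and use $t$ to view
  \[
    V=X^1\oplus Q\ \subseteq\ W=X^2\oplus Q
  \]
  as subobjects of $A_2$. We use element notation in $\E$. Let $U$ be
  the kernel of the morphism $W\to X^3$ given by
  $(x,q)\mapsto x+\pi q$. Then $U+V=W$ and $W/U=X^3$. Choose morphisms
  $f\colon A_1\to A_2$ and $g\colon A_2\to B_2$ in $\C$ with
  $\Image f=U$ and $\Ker g=V$.

  Suppose we have an octahedron on a frame for $(f,g)$. The chain
  $C\subseteq\cone(\theta)\subseteq T$ is an acyclic periodic complex
  over $\E_3$, again denoted by $T$, and
  \[
    T^{01}=C,\quad T^{12}=B[1],\quad T^{23}=A[2],\quad
    T^{02}=\cone(\theta),\quad T^{13}=\cone(\varphi)[1].
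  \]
  By \eqref{eq:kappa}, the automorphism $\kappa(T)$ is a lift of $u$
  to $Z(T)$ on $I_3$, and on $I_5$ if both cones are $n$-angles. It
  remains to show that $Z(T)$ is stably isomorphic to $X$.

  The object $Z(T)$ is the image of $d_0$, which does not depend on
  the choice of octahedron:
  \[
    d_0(a,b,c)=(\alpha_2a,\,-gy,\,y),\qquad y=a+fb+\gamma_0c .
  \]
  We have $\Ker\alpha_2=U$ and $\Image\gamma_0=V$. Hence
  $d_0(a,b,c)\mapsto(y,\,y-a+U)$ is an isomorphism from $\Image d_0$
  onto $A_2\oplus W/U$. The first two members of the chain $Z(T)$ are
  given by $a=b=0$ and by $a=0$. They correspond to the pairs
  $(y,y+U)$ with $y\in V$ and $y\in W$, respectively. Therefore $Z(T)$
  is the chain
  \[
    X^1\oplus Q\subseteq X^2\oplus Q\hookrightarrow
    Q'\oplus Q\oplus X^3,\qquad (x,q)\mapsto(tx,\,q,\,x+\pi q).
  \]
  The automorphism $(q',q,z)\mapsto(q'-t(z-\pi q),\,q,\,z-\pi q)$ of
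  the last term turns this embedding into $(x,q)\mapsto(0,q,x)$. So
  $Z(T)$ is the direct sum of $X$ and the projective chain
  $Q\subseteq Q\subseteq Q'\oplus Q$.
\end{proof}

\section{An Example: a Quiver of Type $A_3$}
\label{sec:example}
We now produce the central units. Let $\Lambda$ be the path algebra of
the linearly oriented quiver of type $A_3$. Number its primitive
idempotents so that the projective modules $P^j=e_j\Lambda$ form a
chain
\[
  P=(P^1\subseteq P^2\subseteq P^3)\in\D_3(\Lambda).
\]
The six quotients $P^{ij}$ are the indecomposable $\Lambda$-modules,
and every object of $\D(\Lambda)$ is a direct sum of their shifts. We
call $P^{02}$ and $P^{13}$ the \emph{diagonals}.

A diagram of three complexes of right $\Lambda$-modules is the same as
a complex of $\Lambda$-bimodules. Thus $\D_3(\Lambda)$ is the derived
category $\D(\Lambda^e)$ of bimodules, and $P\lot_\Lambda M$
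corresponds to $M$. Morphisms $P\to P\lot_\Lambda M$ are therefore
morphisms $\Lambda\to M$ in $\D(\Lambda^e)$. Each of these induces a
natural transformation $1\to-\lot_\Lambda M$ which lifts to all
diagrams. We write $(-)^*$ for the $k$-dual.

\subsection*{Step 1}
Let $N=(\Lambda/\Lambda e_3\Lambda)^*$. We construct a transformation
$\vartheta\colon1\to-\lot_\Lambda N$ which does not lift to $P$ on
$I_3$.

The space $e_iNe_j$ is one-dimensional for $1\leq i\leq j\leq2$, and
zero otherwise. The morphisms $\lambda\colon\Lambda\to N$ are given by
the central elements $\lambda_1e_1^*+\lambda_2e_2^*$, with
$\lambda_1,\lambda_2\in k$. Put $\lambda_0=\lambda_3=0$. Using the
resolution $P^i\to P^j$, a morphism $P^{ij}\to P^{ij}\lot_\Lambda N$
is represented by an arbitrary pair in $e_iNe_i\times e_jNe_j$, where
$e_0=0$. Nonzero homotopies occur only for $ij=12$, and then their
boundaries are the multiples of $(e_1^*,e_2^*)$. Hence the space of
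these morphisms is zero for $ij=03$, and one-dimensional otherwise. It
has a generator $w^{ij}$ such that
\begin{equation}
  \label{eq:values}
  \lambda_{P^{ij}}=(\lambda_j-\lambda_i)\,w^{ij}
  \qquad\text{for all }\lambda .
\end{equation}
Define $\vartheta$ to be $w^{12}$ on $P^{12}$ and zero on the other
five modules, and extend it to shifts and direct sums. The table lists
the coefficients of $w^{ij}$ for $\vartheta$, and for the morphisms
$\lambda'$ and $\lambda''$ given by $(\lambda_1,\lambda_2)=(0,1)$ and
$(-1,0)$.
\[
  \begin{array}{c|rrr|rr}
    &01&12&23&02&13\\ \hline
    \vartheta&0&1&0&0&0\\
    \lambda'&0&1&-1&1&0\\
    \lambda''&-1&1&0&0&1
  \end{array}
\]
On any two of the six modules, $\vartheta$ agrees with one of $0$,
$\lambda'$ and $\lambda''$. So it is natural on indecomposable
objects, and hence on $\D(\Lambda)$, as these objects are compact. By
\eqref{eq:values}, a lift to $P$ on $I_3$ would satisfy
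\begin{equation}
  \label{eq:impossible}
  \lambda_1=0,\qquad\lambda_2-\lambda_1=1,\qquad\lambda_2=0,
\end{equation}
which is impossible.

\subsection*{Step 2}
Next we kill the generators at the two diagonals. For a diagonal $Y$,
put $E_Y=\RHom_\Lambda(Y,\Lambda)\otimes_kY$. Then
\[
  X\lot_\Lambda E_Y\cong\RHom_\Lambda(Y,X)\otimes_kY,\qquad
  \Hom_{\D(\Lambda^e)}(E_Y,N)\cong\Hom_{\D(\Lambda)}(Y,Y\lot_\Lambda N).
\]
The generators $w^{02}$ and $w^{13}$ thus give a triangle
\[
  E\to N\to N'\to E[1],\qquad E=E_{P^{02}}\oplus E_{P^{13}},
\]
in $\D(\Lambda^e)$, and they are sent to zero by $N\to N'$. Let
$\vartheta'$ be the composite of $\vartheta$ with $N\to N'$. We claim
that $\vartheta'$ lifts to every object of $\D_2(\Lambda)$.

The category $\D_2(\Lambda)$ is the derived category of the tensor
product of the path algebras of types $A_2$ and $A_3$. This algebra is
derived equivalent to a path algebra of type $E_6$ \cite{Ladkani}. By
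Gabriel's theorem and \cite{RT}, every object of $\D_2(\Lambda)$ is
therefore a direct sum of indecomposable objects, and there are $36$
of these up to shift. To list them, consider the following twelve
triangles in $\D(\Lambda)$:
\begin{align*}
  &P^{ij}\xrightarrow{1}P^{ij}\to0\to P^{ij}[1]
    &&(0\leq i<j\leq3),\\
  &P^{ij}\to P^{il}\to P^{jl}\to P^{ij}[1]
    &&(0\leq i<j<l\leq3),\\
  &P^{02}\to P^{12}\oplus P^{03}\to P^{13}\to P^{02}[1],\\
  &P^{13}\to P^{23}\oplus P^{01}[1]\to P^{02}[1]\to P^{13}[1].
\end{align*}
The last two are Auslander--Reiten triangles. All twelve are
indecomposable, since the terms of a nonzero triangle have at least
two indecomposable summands in total, and exactly two only if these
agree up to shift. Their $36$ morphisms give indecomposable objects of
$\D_2(\Lambda)$, which are pairwise non-isomorphic up to shift. So the
list is complete.

None of the twelve triangles involves all three of $P^{01}$, $P^{12}$
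and $P^{23}$. Consider one of them, and recall that $w^{02}$ and
$w^{13}$ vanish in $N'$. By the table, $\vartheta'$ agrees on its
terms with the image of $\lambda''$ if $P^{01}$ is absent, with $0$ if
$P^{12}$ is absent, and with the image of $\lambda'$ if $P^{23}$ is
absent. Hence $\vartheta'$ lifts to every indecomposable object.
Taking direct sums proves the claim.

\subsection*{Step 3}
We show that $\vartheta'$ does not lift to $P$ on $I_5$. Suppose that
$\xi\colon\Lambda\to N'$ is such a lift. Then the transformation
induced by $\xi$ vanishes on both diagonals.

The Nakayama functor $\nu=-\lot_\Lambda\Lambda^*$ satisfies
$\nu P^{02}\cong P^{13}$ and $\nu P^{13}\cong P^{02}[1]$. For a
diagonal $Y$ we have $E_Y\cong\Hom_k(\nu Y,Y)$, and so there is an
adjunction isomorphism
\[
  \Hom_{\D(\Lambda^e)}(\Lambda,E_Y[1])\cong
  \Hom_{\D(\Lambda)}(\nu Y,Y[1]).
\]
It is given by tensoring with $\nu Y$ and composing with evaluation.
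As $\xi$ vanishes on $\nu Y$, the composite $\Lambda\to N'\to E_Y[1]$
is zero. This holds for both diagonals, so $\xi$ is the image of a
morphism $\lambda\colon\Lambda\to N$.

Now let $X$ be one of $P^{01}$, $P^{12}$ and $P^{23}$. The diagonals
have dimension vectors $(1,1,0)$ and $(0,1,1)$, and one sees from this
that $\RHom_\Lambda(X,Y)$ is nonzero for exactly one diagonal $Y$.
Since $\RHom_\Lambda(Y,X)\cong\RHom_\Lambda(X,\nu Y)^*$, it follows
that for each diagonal $Y$,
\[
  \RHom_\Lambda(X,X\lot_\Lambda E_Y)\cong
  \RHom_\Lambda(Y,X)\otimes_k\RHom_\Lambda(X,Y)=0 .
\]
Thus $\Hom(X,X\lot_\Lambda N)\to\Hom(X,X\lot_\Lambda N')$ is
injective, and $\lambda_X=\vartheta_X$ for these three modules $X$.
This gives \eqref{eq:impossible}, a contradiction.

\subsection*{Step 4}
Finally, we turn $\vartheta$ and $\vartheta'$ into central units. Let
$M$ be a complex of bimodules representing $N\oplus N'$, and let
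$R=\Lambda\ltimes M$ be the trivial extension dg algebra. We regard
both $\vartheta$ and $\vartheta'$ as transformations
$1\to-\lot_\Lambda M$. For $X\in\D(R)$, put $\bar X=X\lot_R\Lambda$.
The $R$-bimodule morphisms $R\to\Lambda$ and $M\to R$ give a composite
\[
  \eta_X\colon X\to\bar X\xrightarrow{\vartheta_{\bar X}}
  \bar X\lot_\Lambda M\cong X\lot_RM\to X .
\]
Define $\eta'$ in the same way from $\vartheta'$. Both are natural and
commute with the shift. They have square zero, because
$M\to R\to\Lambda$ is zero. Hence $u=1+\eta$ and $u'=1+\eta'$ are
central units of $\D(R)$.

The outer morphisms in this composite are also defined for diagrams.
If $X\in\D_2(R)$, then a lift of $\vartheta'$ to $\bar X$ therefore
gives a lift of $u'$ to $X$. By Step 2, the unit $u'$ lifts to every
object of $\D_2(R)$.

On the other hand, for $Y\in\D_r(\Lambda)$ there is an adjunction
isomorphism
\[
  \Hom_{\D_r(R)}(Y\lot_\Lambda R,\,Y\lot_\Lambda R)\cong
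  \Hom_{\D_r(\Lambda)}(Y,Y)\oplus
  \Hom_{\D_r(\Lambda)}(Y,Y\lot_\Lambda M),
\]
which is compatible with the functors $Y\mapsto Y^{ij}$. For $r=1$, it
sends $u$ to $(1,\vartheta_Y)$ and $u'$ to $(1,\vartheta'_Y)$. By
Steps 1 and 3, the unit $u$ does not lift to $P\lot_\Lambda R$ on
$I_3$, and $u'$ does not lift to it on $I_5$.

\medskip

We now apply Lemma \ref{lem:pre} and Theorem \ref{thm:lifts} to
$\nang=\nang_u$ and $\nang'=\nang_{u'}$. By Theorem \ref{thm:strong},
a pair without an octahedron violates (N4), and we obtain the
following.

\begin{theorem}
  \label{thm:examples}
  For every $n\geq3$ and every field $k$, there is an idempotent
  complete $k$-linear category $\C$, with an automorphism $\Sigma$ and
  two pre-$n$-angulations $\nang$ and $\nang'$, such that:
  \begin{enumerate}
  \item $\nang$ is not an $n$-angulation;
  \item $\nang'$ is an $n$-angulation, but there is a composable pair
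    in $\C$ for which no octahedron, on any frame, has both
    $\cone(\varphi)$ and $\cone(\theta)$ in $\nang'$.
  \end{enumerate}
\end{theorem}

Combined with Theorems \ref{thm:weak} and \ref{thm:equivalence}, this
settles the relation of each of the eight axioms to (N4).

\begin{theorem}
  \label{thm:main}
  Let $n\geq3$ and $S\subseteq\{\varphi,\theta,T\}$. For
  pre-$n$-angulations, the axiom \ax{S} is equivalent to \emph{(N4)}
  if $S$ does not contain both $\varphi$ and $\theta$, and it is
  strictly stronger than \emph{(N4)} otherwise. None of these axioms
  follows from \emph{(N1)}, \emph{(N2)} and \emph{(N3)}.
\end{theorem}

For $n=3$, the collection $\nang'$ is a triangulation in the sense of
Verdier. An octahedron in his sense satisfies $\theta_3\varphi_3=0$,
so it is one in ours. This answers the problem from \cite{BBD,CO}.
Since $k$ may have characteristic two, the answer does not depend on
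sign conventions.

\begin{corollary}
  Over every field there is a triangulated category containing a
  composable pair of morphisms such that, in every octahedron on this
  pair, at least one of the two triangles \eqref{eq:MV} is not
  distinguished.
\end{corollary}

We have not decided whether \ax{\varphi,\theta} implies
\ax{\varphi,\theta,T}, nor whether the category in Theorem
\ref{thm:examples} can be chosen Hom-finite.

\end{document}
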